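\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\im}{\operatorname{Im}}

\title{Complete integration of the periodic delay Lotka-Volterra\\ and delay Toda lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The delay Lotka-Volterra and delay Toda lattice equations of Nakata and Maruno are known to have multi-soliton solutions and Lax pairs. We treat their general positive solutions. On the infinite and periodic lattices, every history of finite energy generates a unique solution for all real times. These solutions converge to solutions of the classical lattices, at an optimal rate, as the delay tends to $0$. The periodic problem is then integrated for every period and every positive delay, with no smallness or genericity assumption. Each isospectral set is a compact torus, in general of infinite dimension, on which an Abel map linearizes the flow. In particular, all these spatially periodic solutions are almost periodic in time.
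\end{abstract}

\section{Introduction}

The state of a delay-differential equation is a function on an interval. Its phase space therefore has infinite dimension even when there are finitely many unknowns, and families of exact solutions describe only a small part of it.

Integrable delay-differential equations first arose as relatives of the Painlev\'e equations~\cite{QCS,GRM}, and Villarroel and Ablowitz gave an inverse scattering scheme for a delay version of the two-dimensional Toda lattice~\cite{VA}. Nakata and Maruno~\cite{NM} found a general procedure for inserting a delay into a soliton equation. Among their examples are the delay Lotka-Volterra (LV) and delay Toda lattice (TL) equations, whose multi-soliton solutions tend to the classical ones as the delay vanishes. The procedure was later extended to the KdV, Boussinesq and KP equations~\cite{N} and to the box and ball system~\cite{NNMM}.

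The work closest to ours is that of Matsuoka, Nakata and Maruno~\cite{MNM}. They obtained B\"acklund transformations and Lax pairs of the delay LV and TL equations, conserved quantities of the periodic problem, and determinant solutions of period $2$ which extend solutions of Berntson~\cite{B}. For the classical periodic lattices, the general solution has long been known to be a linear motion on a torus~\cite{KvM,DT}. To our knowledge, no such description has been given for the delay lattices.

In this paper, we pass from special solutions of the delay LV and TL equations to all positive solutions of finite energy. We prove global existence, extend the small delay limit of~\cite{NM} from solitons to all these solutions, and integrate the periodic problem.

Subsection 1.1 states the main theorem and describes the method. Section 2 treats existence and the small delay limit. Sections 3 and 4 determine the spectral curve and estimate its gaps. Section 5 completes the proof, and section 6 contains conclusions.

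\subsection{A method to integrate the delay lattices}

Let $\tau>0$ be the delay parameter of~\cite{NM}. Put $h=2\tau$ and $\Delta u_n=u_{n+1}-u_n$. We consider
\begin{equation}\label{scalar}
\frac{d}{dt}\log\frac{u_{n+r}(t+h)}{u_n(t)}=c\bigl(\Delta u_{n+r}(t+h)-\Delta u_{n-1}(t)\bigr),\qquad r\in\{0,1\},\quad c>0 .
\end{equation}
This is the delay LV equation when $(r,c)=(1,1)$, and the delay TL equation for $u_n=1+V_n$ when $(r,c)=(0,h)$. In terms of the tau function $f_n$ of~\cite{NM}, let
\[
u_n(t)=\frac{f_{n+r+1}(t+h)f_{n-1}(t)}{f_{n+r}(t+h)f_n(t)},\qquad a_n=\frac{d}{dt}\log\frac{f_{n+1}}{f_n}.
\]
As noted in~\cite{MNM}, the bilinear equation then becomes the system
\begin{equation}\label{sys}
a_{n+r}(t+h)=a_n(t)+c\Delta u_n(t),\qquad
\frac{d}{dt}\log u_n(t)=a_{n+r}(t+h)-a_{n-1}(t),
\end{equation}
which implies \eqref{scalar}. We work with \eqref{sys} and return to \eqref{scalar} in corollary~\ref{cor}.

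The index $n$ runs over $\Z$ or $\Z/N\Z$ with $N\ge2$, and $\|\cdot\|$ is the $\ell^2$ norm. The phase space, with the norm topology of $(\log u,a)$, is
\[
\X=\{X=(u,a):\ u_n>0,\ \log u\in\ell^2,\ a\in L^2([0,h];\ell^2)\ \text{real}\}.
\]
The state of a solution at time $t$ is $\Phi_tX=(u(t),a(t+\cdot))$. On $\Z/N\Z$ we also require $\sum_na_n=0$. This loses nothing, because the mean of $a$ is $h$-periodic and can be subtracted in \eqref{sys}.

For the periodic lattice we use the following form of the Lax pair of~\cite{MNM}, with a Floquet multiplier $z\neq0$:
\begin{equation}\label{lax}
\psi_n'=a_n\psi_n-\psi_{n+1},\qquad
w\,\psi_{n+r}(t+h)=\psi_n(t)+cu_n(t)\psi_{n-1}(t),\qquad \psi_{n+N}=z\psi_n .
\end{equation}
A nonzero solution of \eqref{lax} is called a Floquet solution. Let $\Lambda$ be the shift $\psi_n\mapsto\psi_{n+1}$, written as a matrix acting on $(\psi_0,\dots,\psi_{N-1})$. Let $U$ be the map $\psi(h)\mapsto\psi(0)$ defined by the first equation, and set
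\[
M(z)=U\Lambda^{-r}\bigl(1+cu(0)\Lambda^{-1}\bigr).
\]
By \eqref{sys}, if $\psi$ solves the first equation of \eqref{lax}, then $\Lambda^{-r}(1+cu(t)\Lambda^{-1})\psi(t)$ solves the same differential equation as $\psi(t+h)$. Hence Floquet solutions correspond to eigenvectors of $M(z)$, and $\det(w-M(z))$ is conserved. For $r=1$ we also have
\begin{equation}\label{yLV}
\frac{d}{dt}\Bigl(\log u_n(t)+\int_t^{t+h}a_n\Bigr)=c(u_{n+1}-u_{n-1}).
\end{equation}
Thus $\kappa=\sum_n(-1)^n(\log u_n+\int_0^ha_n)$ is conserved if $r=1$ and $N$ is even. In the other cases we put $\kappa=0$. An \emph{isospectral set} is a nonempty level set in $\X$ of the function $\det(w-M(z))$ and the number $\kappa$.

\begin{thm}\label{main}
Let $N\ge2$, $r\in\{0,1\}$ and $c,h>0$. Every isospectral set $\I$ is compact. There are an at most countable set $\J$, a homeomorphism $\A:\I\to(\R/\Z)^{\J}$ and a vector $\nu\in\R^{\J}$ such that
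\[
\A(\Phi_tX)=\A(X)+t\nu\qquad(X\in\I,\ t\in\R).
\]
In particular, $t\mapsto\Phi_tX$ is almost periodic in the sense of Bohr for every $X\in\X$. The set $\J$ is infinite if $\I$ contains a state whose $a$ has no continuous representative.
\end{thm}

The map $\A$ and the frequencies $\nu$ are given in \eqref{abeldef}. To construct them, we show that one half of the curve $\det(w-M(z))=0$ is a half-plane with radial slits, and that $\psi_n(t)$ vanishes exactly once on each interior slit. The lengths of the slits are square summable, which makes the Abel map of these zeros convergent and invertible.

The model for theorem~\ref{main} is the theorem of McKean and Trubowitz on Hill's operator~\cite{MT}; other spectral curves of infinite genus are treated in~\cite{Kr,Sch}. The real structure in section 3 is an infinite genus counterpart of the Harnack curves and their divisors in dimer theory~\cite{KOS,KO}. We prove the required statements directly.

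\section{A global flow and its small delay limit}

In this section the lattice is $\Z$ or $\Z/N\Z$. A solution of \eqref{sys} has $\log u\in H^1_{\rm loc}(\R;\ell^2)$ and $a\in L^2_{\rm loc}(\R;\ell^2)$. We define the energy by
\[
E(X)=\mathcal H(u)+\frac1{2c}\int_0^h\|a(t)\|^2dt,\qquad \mathcal H(u)=\sum_n(u_n-1-\log u_n).
\]
A bound on $\mathcal H(u)$ gives a bound on $\sup_n|\log u_n|$, and hence on $\|\log u\|$.

\begin{thm}\label{flow}
Every $X\in\X$ is the initial state of a unique solution of \eqref{sys} on $\R$, and $E(\Phi_tX)=E(X)$.
\end{thm}

\begin{proof}
On $[0,h]$, the system gives
\begin{equation}\label{ode}
(\log u_n)'=a_n-a_{n-1}+c\Delta u_n .
\end{equation}
This is an ordinary differential equation in $\ell^2$ with integrable forcing, and its nonlinearity is Lipschitz on bounded sets. Summation by parts gives
\begin{equation}\label{Hdot}
\frac{d}{dt}\mathcal H(u)=-\langle a,\Delta u\rangle-\frac c2\|\Delta u\|^2=\frac{\|a(t)\|^2-\|a(t+h)\|^2}{2c}.
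\end{equation}
So $\mathcal H(u)\le E(X)$, and the solution exists on $[0,h]$. The first equation of \eqref{sys} then defines $a$ on $[h,2h]$, and we iterate.

On $[-h,0]$, the function $\hat a_n(t)=a_{n+r}(t+h)$ is known. We solve $(\log u_n)'=\hat a_n-\hat a_{n-1}+c\Delta u_{n-1}$ backwards and put $a=\hat a-c\Delta u$. Identity \eqref{Hdot} again prevents blow-up. It also shows that $E$ is conserved.
\end{proof}

Next we compare $u$ with the solution $v$, $v(0)=u(0)$, of the classical equation
\begin{align*}
\text{LV:}\quad&(\log v_n)'=v_{n+1}-v_{n-1},\\
\text{TL:}\quad&(\log v_n)'=A_n-A_{n-1},\quad A_n'=\Delta v_n,\quad A(0)=\frac1h\int_0^ha .
\end{align*}

\begin{thm}\label{limit}
Let $0<h\le1$ and $E(X)\le E_0$. There is a constant $C$, depending only on $E_0$, such that for all real $t$
\[
\|\log u(t)-\log v(t)\|\le Ce^{C|t|}\times
\begin{cases}h^{1/2}&\text{for the delay LV equation},\\ h&\text{for the delay TL equation}.\end{cases}
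\]
\end{thm}

\begin{proof}
The classical equations conserve $\mathcal H(v)$ and $\mathcal H(v)+\|A\|^2/2$ respectively, and these are at most $E_0$. Thus $\log u$ and $\log v$ stay in a fixed ball, on which the exponential is Lipschitz. Moreover $\int_t^{t+h}\|a\|\le(2chE_0)^{1/2}$. In the LV case, the claim now follows from \eqref{yLV} and Gronwall's inequality.

In the TL case, put
\[
\bar a(t)=\frac1h\int_t^{t+h}a,\qquad b(t)=\int_t^{t+h}\frac{t+h-s}{h}\,a(s)\,ds,\qquad
y_n=\log u_n+b_n-b_{n-1}-h\bar a_n .
\]
Then $\|y-\log u\|\le3h\sqrt{2E_0}$ and $b'=\bar a-a$. From \eqref{sys} and \eqref{ode} we obtain $\bar a_n'=\Delta u_n$ and $y_n'=\bar a_n-\bar a_{n-1}$. Gronwall's inequality for $(y-\log v,\bar a-A)$ finishes the proof.
\end{proof}

\begin{rem}
Both rates are optimal. Fix a nonzero $\alpha\in\ell^2$ with zero sum. Take $u(0)=1$, and $a=\pm(c/h)^{1/2}\alpha$ on the two halves of $[0,h]$. Then $E=\|\alpha\|^2/2$ and $v\equiv1$, whereas \eqref{ode} gives $\log u_n(h/2)=\frac12\sqrt{ch}\,(\alpha_n-\alpha_{n-1})+O((ch)^{3/2})$.
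\end{rem}

\section{A spectral curve of the periodic problem}

From now on the lattice is $\Z/N\Z$. The eigenvalues of $M(z)$ are numbered so that $|w_1|\ge\dots\ge|w_N|$. Since $\det U=1$,
\begin{equation}\label{det}
\det M(z)=\bigl((-1)^{N-1}z\bigr)^{-r}\Bigl(1+(-1)^{N-1}z^{-1}c^N\prod_nu_n\Bigr).
\end{equation}
We write $z=\zeta^N$. In the gauge $\psi_n=\zeta^n\xi_n$, the sequence $\xi$ is periodic and $\Lambda$ becomes $\zeta S$, where $S$ is the cyclic shift. Statements proved at $n=t=0$ hold at all $n$ and $t$, by translating the solution.

\subsection{Eigenvalues for large, real and nonreal multipliers}

Put $\theta_k=k\pi/N$, $b_j=e^{2\pi ij/N}$ and $W_j=(b_j\zeta)^{-r}e^{hb_j\zeta}$. For $1\le k\le N-1$ and $\rho=e^{-i\theta_k}\zeta$,
\begin{equation}\label{ratio}
W_{N-k}/W_0=\exp\bigl(-2i(h\rho\sin\theta_k-r\theta_k)\bigr).
\end{equation}
This equals $1$ exactly at the \emph{resonances} $\zeta_{kl}=e^{i\theta_k}(\pi l+r\theta_k)/(h\sin\theta_k)$, $l\in\Z$. Let $B_{kl}$ be the closed disc of radius $\delta$ about $\zeta_{kl}$. A radius $R$ is \emph{good} if the circle $|\zeta|=R$ meets none of these discs. We fix $\delta$ so small that the distant discs are disjoint and the good radii have positive lower density.

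The first lemma is an asymptotic result of Birkhoff type~\cite{BL}.

\begin{lem}\label{asym}
As $\zeta\to\infty$, the eigenvalues of $M(\zeta^N)$ lie in discs $|w-W_j|\le o(1)|W_j|$, and each connected component of their union contains as many eigenvalues as discs. If $\zeta$ keeps a fixed positive distance from the resonances, the disc about $W_0$ is isolated. Its Floquet solution with $\psi_0(0)=1$ then satisfies, for each $n$,
\begin{equation}\label{psiasym}
\psi_n(t)=\zeta^ne^{-\zeta t}(1+o(1))\quad\text{uniformly in }0\le t\le h .
\end{equation}
\end{lem}

\begin{proof}
In the Fourier basis, $S$ becomes $b=\operatorname{diag}(b_j)$, and $\xi'=(-\zeta b+q)\xi$. The diagonal of $q$ vanishes because $\sum a_n=0$. Given $\varepsilon>0$, choose a smooth matrix $T(t)$ with $\|q-[b,T]\|_{L^1}<\varepsilon$. The substitution $\xi=(1+T/\zeta)\tilde\xi$ replaces $q$ by $\tilde q$, where $\|\tilde q\|_{L^1}\le\varepsilon+O(1/|\zeta|)$. Consider
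\[
Z_{jk}(t)=\delta_{jk}+\int_{t_{jk}}^te^{-\zeta(b_j-b_k)(t-s)}(\tilde qZ)_{jk}(s)\,ds,
\]
with $t_{jk}\in\{0,h\}$ chosen so that the exponential has modulus at most $1$. This equation is solved by contraction, and $Z=1+O(\varepsilon)$. Since $\varepsilon$ is arbitrary, the general solution is $\xi(t)=(1+o(1))e^{-\zeta bt}v$ with $v\in\C^N$, uniformly in $t\in[0,h]$.

The second equation of \eqref{lax} at $t=0$ now reads $(w/W_j-1)v_j=(\mathcal Ev)_j$, with a matrix $\mathcal E=o(1)$. Gershgorin's theorem gives the first claim. Away from the resonances, \eqref{ratio} gives $|W_0/W_j-1|\ge C^{-1}\max(1,|W_0/W_j|)$ for $j\ne0$. So the disc about $W_0$ is isolated, and its eigenvector satisfies $|v_j|\max(1,|W_0/W_j|)=o(|v_0|)$. As $|e^{-\zeta(b_j-1)t}|=|W_0/W_j|^{t/h}$, we obtain \eqref{psiasym}.
\end{proof}

For real $z$ we use a theorem of Gantmacher and Krein (\cite[Chapter V, Theorems 1 and 6]{GK}; see also~\cite{Karp}). Let $V\subset\R^N$ be a $k$-dimensional subspace whose Pl\"ucker coordinates are all positive. Then a nonzero vector of $V$ has at most $k-1$ sign changes, whatever signs are given to its zeros. A nonzero vector of $V^\perp$ has at least $k$ sign changes when its zeros are ignored.

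\begin{lem}\label{real}
{\rm(a)} For $z>0$, the eigenvalue $w_1$ is simple and positive, with a positive eigenvector. For $(-1)^Nz>0$, the eigenvalue $w_N$ is simple and real, with a strictly alternating eigenvector.

{\rm(b)} Let $1\le k\le N-1$ and $(-1)^kz>0$. Then the pair $w_k,w_{k+1}$ is separated in modulus from the other eigenvalues, and $w_kw_{k+1}>0$. No nonzero real vector of its spectral subspace has two consecutive zero entries.
\end{lem}

\begin{proof}
Let $1\le j\le N-1$ and $(-1)^{j-1}z>0$. In the $j$th exterior power, moving an index across the end of the period produces the factor $(-1)^{j-1}z^{\pm1}>0$. Hence the generator induced by $\Lambda-a$ has constant nonnegative off-diagonal entries and is irreducible, so $\bigwedge^jU$ has positive entries. Likewise $\bigwedge^j(\Lambda^{-r}(1+cu\Lambda^{-1}))$ is nonnegative and has no zero column. Thus $\bigwedge^jM$ has positive entries.

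Perron's theorem gives $w_1\cdots w_j>0$ and $|w_j|>|w_{j+1}|$. The right Perron vector is the Pl\"ucker vector of the spectral subspace of $w_1,\dots,w_j$. The left one is the Pl\"ucker vector of the annihilator of the spectral subspace of $w_{j+1},\dots,w_N$.

Taking $j=1$ and $j=N-1$ gives (a). For (b) we take $j=k\pm1$; the case $j=0$ is trivial, and for $j=N$ we have $\det M>0$ by \eqref{det}. A nonzero real vector of the spectral subspace then has at least $k-1$ sign changes with zeros ignored, and at most $k$ with any signs given to the zeros. If $\psi_0=\psi_1=0$, these two counts can be made to differ by at least $2$, which is impossible. Translation handles the other positions.
\end{proof}

For nonreal $z$, we replace the number of sign changes, a familiar Lyapunov function for cyclic systems~\cite{MPS}, by the length of a spherical polygon.

\begin{lem}\label{nonreal}
If $z\notin\R$, then $|w_1|>\dots>|w_N|>0$. For each Floquet solution and each $t$, the numbers $\im(\overline{\psi_n}\psi_{n+1})$, $n\in\Z$, are all nonnegative or all nonpositive.
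\end{lem}

\begin{proof}
The eigenvalues are nonzero by \eqref{det}. Regard $\C^d$ as a real Euclidean space. For a nonzero sequence $x_n\in\C^d$ with $x_{n+N}=zx_n$, let $\ell(x)$ be the sum over one period of the angles between consecutive nonzero terms. By the triangle inequality, deleting terms periodically does not increase $\ell$. In particular, $\ell$ is lower semicontinuous. If $\alpha_n,\beta_n>0$ are periodic, inserting $y_n=\alpha_nx_n+\beta_nx_{n+1}$ between $x_n$ and $x_{n+1}$ does not change the sum of the angles. Therefore, when $y\neq0$,
\begin{equation}\label{cut}
\ell(y)\le\ell(x).
\end{equation}

Let $v$ be a Floquet solution ($d=1$), or a pair of Floquet solutions whose eigenvalues have equal modulus ($d=2$). The vectors $x_n(t)=v_n(t)\exp(-\int_0^ta_n)$ satisfy $x_n'=-\beta_nx_{n+1}$ with continuous $\beta_n>0$. Euler's scheme in decreasing time, \eqref{cut} and semicontinuity show that $\ell(x(t))$ is nondecreasing. The second equation of \eqref{lax} and \eqref{cut} give $\ell(x(t+h))\le\ell(x(t))$. Hence $\ell(x(t))$ is constant.

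No $x_n$ vanishes on a time interval, since $x_{n+1},x_{n+2},\dots$ would vanish too. Suppose that $x_n\ne0$ and $x_{n+1}$ are linearly dependent over $\R$ on an interval. Then $x_n$ stays in a fixed real line, and so do $x_{n+1},x_{n+2},\dots$. This contradicts $x_{n+N}=zx_n$. So all consecutive pairs are independent for $t$ in an open dense set.

At such a time, let $T_n^\pm$ be the unit tangents to the sphere at $e_n=x_n/|x_n|$ that point towards $e_{n\pm1}$. Then $e_n'=-s_nT_n^+$ with $s_n>0$, and
\[
0=\frac{d}{dt}\ell(x(t))=\sum_{n=0}^{N-1}s_n\bigl(1+\langle T_n^+,T_n^-\rangle\bigr).
\]
Thus $T_n^-=-T_n^+$ for all $n$, so the polygon runs along a great circle in one direction. For $d=1$, this proves the second claim on a dense set of times, and continuity gives the rest.

For $d=2$, all $x_n$ lie in the real plane spanned by $x_0$ and $zx_0$. This plane is a complex line, so the two solutions are proportional. Hence distinct eigenvalues have distinct moduli.

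It remains to exclude a multiple eigenvalue at some $z_0\notin\R$. The discriminant is not identically zero, by lemma~\ref{asym} with $\arg\zeta=\pi/2N$. So two Puiseux branches at $z_0$ would have a nonconstant ratio equal to $1$ at $z_0$. By the open mapping theorem, this ratio takes a value of modulus $1$ other than $1$ nearby, a contradiction.
\end{proof}

\subsection{A half-plane with radial slits}

On the sector $\Sigma_k=\{\theta_{k-1}<\arg\zeta<\theta_k\}$, $1\le k\le N$, put $w(\zeta)=w_k(\zeta^N)$. This is holomorphic by lemma~\ref{nonreal}. By lemma~\ref{real}(b), the function
\[
D=\frac{(w_k-w_{k+1})^2}{4w_kw_{k+1}}
\]
is holomorphic near the ray $\arg\zeta=\theta_k$, $1\le k\le N-1$, and real on it. We have $D\in[-1,0]$ if and only if $|w_k|=|w_{k+1}|$, which can happen only on the ray. At a zero of order $j$, the set $D^{-1}([-1,0])$ has $j$ arcs. So a zero is either simple, or double with $D\le0$ nearby on the ray.

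The closures of the intervals of the rays on which $D>0$ are called \emph{slits}. They are disjoint, and $D$ has a simple zero at each nonzero tip. Let $\Omega$ be the upper half-plane with the slits removed. Near a point of a ray in $\Omega$, the two eigenvalues form holomorphic branches. The logarithm of the modulus of their ratio is harmonic and vanishes exactly on the ray, so it changes sign there. Hence $w$ is holomorphic in $\Omega$. Both $\Omega$ and $w$ depend only on $\det(w-M(z))$.

\begin{lem}\label{far}
As $\zeta\to\infty$ in $\Omega$, we have $w=W_0(1+o(1))$. Each distant slit lies within $o(1)$ of a resonance, and there is at most one for each resonance. If such a slit has length $\gamma$ and $J=\log(w_k/w_{k+1})$ on it, then $\int J\,|d\zeta|\ge C^{-1}\gamma^2$.
\end{lem}

\begin{proof}
In $\Sigma_k$, the number $\operatorname{Re}\zeta$ is the $k$th largest of the $\operatorname{Re}(b_j\zeta)$. So the isolated eigenvalue of lemma~\ref{asym} equals $w$ on the bisector of $\Sigma_k$. By continuation it equals $w$ on the distant part of $\Sigma_k$, outside discs of any fixed small radius about the resonances. On the rays outside these discs it is nonreal by \eqref{ratio}, so there is no slit there.

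In $B_{kl}$, lemma~\ref{asym} shows that the pair $w_k,w_{k+1}$ consists of $W_0(1+o(1))$ and $W_{N-k}(1+o(1))$. Since the radius above is arbitrary, $w=W_0(1+o(1))$ everywhere. Moreover $D=-\sin^2(h\rho\sin\theta_k-r\theta_k)+o(1)$ uniformly in $B_{kl}$. Cauchy's estimates give $d^2D/d\rho^2\le-C^{-1}$ for real $\rho$ near the centre. Hence $D>0$ on at most one interval $(\alpha,\beta)$, and there $\sinh^2(J/2)=D\ge(\rho-\alpha)(\beta-\rho)/2C$. As $J$ is bounded, integration gives the last claim.
\end{proof}

In particular, $\Omega$ is connected. Locally on $\Omega$, the adjugate of $w-M$ provides a holomorphic eigenvector, which we can take to be nowhere zero. The ratios
\[
m_n(t,\zeta)=\psi_{n+1}(t)/\psi_n(t)
\]
are meromorphic in $\Omega$, and $m_n\sim\zeta$ away from the resonances. We claim that they are holomorphic and that
\begin{equation}\label{herg}
\im m_n(t,\zeta)>0\qquad(\zeta\in\Omega).
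\end{equation}
Fix $t$. Outside a discrete subset of $\Sigma_k$, all $m_n$ are finite and nonzero. They are not all real, because their product over a period is $z$. So the common sign in lemma~\ref{nonreal} is constant there, and it is positive since $m_n\sim\zeta$. Thus $\im m_n\ge0$ on a dense subset of $\Omega$, and the open mapping theorem proves the claim.

We next examine the origin. Put $s=r+1$. Iterating the integral equation for $U$ gives $U=\sum_{j\ge0}U_j\Lambda^j$ with positive diagonal matrices $U_j$. In the gauge $\xi$, the matrix $\zeta^sM$ is therefore the entire function
\begin{equation}\label{K}
K(\zeta)=\mu S^{-s}+\zeta\mu'S^{1-s}+O(\zeta^2),\qquad \mu_n=cu_{n-r}\exp\Bigl(-\int_0^ha_n\Bigr),
\end{equation}
where $\mu$ and $\mu'$ are positive and diagonal. The matrix $K(0)$ is irreducible unless $r=1$ and $N$ is even. In that case it has two irreducible cyclic blocks, on the even and odd sites. Their positive eigenvalues satisfy $(N/2)\log(\lambda_1/\lambda_0)=\kappa$.

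\emph{The case $\kappa=0$.} There is an eigenvector $\xi(\zeta)$, holomorphic at $0$ and real for real $\zeta$, with $\xi(0)>0$. If $K(0)$ is irreducible, this follows from the Perron--Frobenius theorem. Otherwise $\lambda_0=\lambda_1$ is a semisimple double eigenvalue. Its reduced first order perturbation is a $2\times2$ matrix with zero diagonal and positive off-diagonal entries. That matrix has a simple eigenvalue with a positive eigenvector, so $\xi(\zeta)$ exists in this case too.

For small $\zeta>0$, $\xi(\zeta)$ is the Perron vector, so it belongs to $w(\zeta)$. It gives $m_n=C_n\zeta+O(\zeta^2)$ with $C_n>0$. This is nonreal on the rays near $0$, whereas the eigenvector is real on a slit. Passing from sector to sector, we find that no slit comes near $0$ and that the expansion holds in a half-disc.

\emph{The case $\kappa\ne0$.} Each $\lambda_e$ is simple and continues to a holomorphic branch. Conjugation by $\operatorname{diag}((-1)^n)$ sends $K(\zeta)$ to $K(-\zeta)$, so on each branch $m_n$ is a real meromorphic function of $\zeta^2$. For $n\equiv e\pmod 2$,
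\begin{equation}\label{corner}
m_n=O(\zeta^2),\qquad m_nm_{n+1}=C_n\zeta^2+O(\zeta^4),\quad C_n>0 .
\end{equation}
By lemma~\ref{real}(a), $\xi>0$ for real $\zeta\ne0$. Hence $\zeta^2w$ follows the larger $\lambda_e$ as $\zeta\to0^+$ and the smaller as $\zeta\to0^-$. Near $0$, the product in \eqref{corner} is nonreal on every ray except the imaginary axis, where all $m_n$ are real. So the two branches fill the two quadrants near $0$, and by \eqref{herg} one slit issues from $0$ along the imaginary axis.

\subsection{Zeros of the Floquet solution}

We add to $\Omega$ the real axis and both banks of each slit. As local parameters we use $(\zeta-\zeta_0)^{1/2}$ at a tip $\zeta_0$ and, when $\kappa\neq0$, $\zeta^2$ at the two corners $0^\pm$. The result is a bordered Riemann surface $\widehat\Omega$, whose boundary we orient with $\Omega$ on the left. One boundary component $O_0$ consists of the real axis and the slit issuing from $0$, if there is one. The others are the \emph{ovals} $O_j$, $j\in\J$, one for each remaining slit. We denote the length of that slit by $\gamma_j$.

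The functions $m_n$ are meromorphic on $\widehat\Omega$ and real on its boundary. By \eqref{herg}, they are locally injective there, and increase along the boundary as maps to $\R\cup\{\infty\}$. In particular their zeros and poles are simple. When $\kappa\ne0$, \eqref{corner} now shows that each $m_n$ is finite at both corners and vanishes at exactly one.

\begin{lem}\label{zeros}
For all $n$ and $t$, the function $m_n$ maps each oval bijectively onto $\R\cup\{\infty\}$. Its pole $P_j(n,t)$ is the only zero of $\psi_n(t)$ on $O_j$, and this zero is simple. On $O_0$, the function $m_n$ is finite and strictly increasing, and its zero depends only on $n$ and $\kappa$.
\end{lem}

\begin{proof}
At opposite points of the two banks of a slit, the eigenvectors are independent. If $m_n$ took the same value at both points, a nonzero combination of them would vanish at $n$ and $n+1$, contrary to lemma~\ref{real}(b). Consider the increment of $2\arctan m_n$ along the arc that joins opposite points through the outer tip. It starts from $0$ at the tip, varies continuously and never equals $2\pi$. So the increment around the whole slit is at most $2\pi$.

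On an oval this increment is a positive multiple of $2\pi$, hence $2\pi$. Since $\psi_n$ and $\psi_{n+1}$ have no common zero there, the claims on ovals follow.

On the real axis, $m_n$ is finite and has the sign of $\zeta$, by lemma~\ref{real}(a). On a slit issuing from $0$, we have $-\infty<m_n(0^-)<m_n(0^+)<\infty$. A pole would then force an increment greater than $2\pi$. The zero was located above.
\end{proof}

Let $\Psi_n(t,\zeta)=\psi_n(t)/\psi_0(0)$. It has no zeros or poles in $\Omega$, and its divisor on the ovals is $P(n,t)-P(0,0)$. The function $\Psi_0(t)$ is finite and nonzero on $O_0$. Indeed, the propagator is entire in $z$ and the $m_n$ are finite on $O_0$, so both $\psi_0(t)/\psi_0(0)$ and its inverse are finite there. We write $P(X)=P(0,0)\in\prod_{j\in\J}O_j$.

\section{A trace formula}

In this section we show that the energy is a spectral invariant and that the slit lengths are square summable. The argument is in the spirit of the gap estimates for Hill's operator~\cite{MO,Kor}. Put $p(\zeta)=\log(w/W_0)$ for large $\zeta\in\Omega$, with $p\to0$ at infinity.

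\begin{lem}\label{trace}
As $x\to+\infty$, we have $m_n(\cdot,x)-x\to a_n$ in $L^2(0,h)$, and
\begin{equation}\label{tr}
Nx\,p(x)\to c\Bigl(E(X)+N+\log\prod_nu_n\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $\eta_n=m_n-x$. Then $\eta/x\to0$ uniformly on $[0,h]$ by \eqref{psiasym}. From $\prod m_n=x^N$ we obtain
\begin{equation}\label{mean}
\sum_n\eta_n=(1+o(1))\frac{\|\eta\|^2}{2x}=o(\|\eta\|),
\end{equation}
and hence $\|\eta\|\le C\|\Delta\eta\|$. The linear problem gives
\[
(\log m_n)'=\Delta a_n-\Delta\eta_n,\qquad m_{n+r}(h)=\frac{m_n(0)+cu_{n+1}}{1+cu_n/m_{n-1}(0)} .
\]
The second relation implies $\sum m_n(h)-\sum m_n(0)\to c\sum\Delta u_n=0$. Multiplying the first by $m_n$, summing and integrating, we find
\[
\frac12\int_0^h\|\Delta\eta\|^2=-\int_0^h\langle\eta,\Delta a\rangle+o(1).
\]
So $\eta$ is bounded in $L^2$. Since $\log(m_n/x)\to0$ uniformly, $\Delta\eta\to\Delta a$ weakly, and by \eqref{mean} $\eta\to a$ weakly. The right side then tends to $\frac12\int_0^h\|\Delta a\|^2$, so the convergence is strong.

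Finally, multiply the second equation of \eqref{lax} over a period and use $(\log\prod\psi_n)'=-\sum m_n$. This gives
\[
Np(x)=\int_0^h\sum_n\eta_n\,dt+\sum_n\log\Bigl(1+\frac{cu_n}{m_{n-1}(0)}\Bigr).
\]
By \eqref{mean}, $Nxp(x)\to\frac12\int_0^h\|a\|^2+c\sum u_n$, which is \eqref{tr}.
\end{proof}

\begin{lem}\label{compact}
Every isospectral set $\I$ is compact, the map $P:\I\to\prod_jO_j$ is continuous, and $\sum_j\gamma_j^2<\infty$.
\end{lem}

\begin{proof}
By \eqref{det} and \eqref{tr}, $E$ is constant on $\I$. So every sequence in $\I$ has a subsequence along which $\log u$ converges and $a$ converges weakly. Then $\int_0^ta$ converges uniformly. The substitution $\psi_n=x_n\exp(\int_0^ta_n)$ shows that $M(z)$ converges, so the limit lies in $\I$. It therefore has the same energy, and $a$ converges in norm.

Let $X^i\to X$ in $\I$, and suppose $P_j(X^i)\to Q$. A limit of unit eigenvectors is an eigenvector for $X$ at $Q$ with $\psi_0=0$. The eigenspace at $Q$ has dimension one. This holds even at a tip, since a scalar $2\times2$ block would give $D$ a multiple zero. Hence $Q=P_j(X)$, which proves continuity.

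Extend $p$ by $p(\bar\zeta)=\overline{p(\zeta)}$. Apply Cauchy's formula between two large good circles, and let the outer radius tend to infinity. The outer circle contributes nothing in the limit, and the inner one contributes $O(1/x)$. Across a slit of argument $\theta$, the function $p$ drops by $J\ge0$. Combining each slit with its mirror image, we obtain
\[
xp(x)=O(1)+\frac1\pi\sum_{\text{distant slits}}\sin\theta\int\frac{x^2J}{|\zeta-x|^2}\,|d\zeta| .
\]
The left side is bounded as $x\to+\infty$. Fatou's lemma gives $\sum\int J|d\zeta|<\infty$, and lemma~\ref{far} finishes the proof.
\end{proof}

\section{An Abel map and the linearization of the flow}

\subsection{Construction of the Abel map}

For a large good $R$, let $\Omega_R=\Omega\cap\{|\zeta|<R\}$, and let $C_R$ be its bounding semicircle. Let $\mathcal D$ be the Hilbert space of real functions that lie in every $H^1(\Omega_R)$, have finite Dirichlet integral, vanish on $O_0$ and are constant on each oval. Its norm is $\|\nabla g\|_{L^2}$. By the Cauchy--Schwarz inequality, $(\int_{C_R}|\nabla g|\,|d\zeta|)^2$ is integrable with respect to $dR/R$. The good radii have infinite measure for $dR/R$. So, for any finite set of functions $g\in\mathcal D$,
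\begin{equation}\label{small}
\int_{C_R}|\nabla g|\,|d\zeta|\to0\quad\text{along a common sequence of good }R\to\infty .
\end{equation}

The functional $g\mapsto g|_{O_j}$ is bounded on $\mathcal D$ by the Poincar\'e and trace inequalities. Its Riesz representative $g_j$ is harmonic, extends across the boundary by reflection, and has flux $\delta_{jk}$ through $O_k$. Thus $\omega_j=*dg_j-i\,dg_j$ is a holomorphic differential on $\widehat\Omega$. It is real on the boundary, and $\oint_{O_k}\omega_j=\delta_{jk}$ for $j,k\in\J$.

Let $O_k$, $k\neq j$, be a distant oval, and let $B_k$ be the disc $B_{k'l}$ that contains it. Map the exterior of its slit onto $|\eta|>1$ by the inverse Joukowski map. The image of $B_k$ contains an annulus $1<|\eta|<\varrho$ with $\varrho\ge\max(2,C^{-1}\gamma_k^{-1})$. Since the flux vanishes, on this annulus
\[
g_j=\text{const}+\sum_{l\ge1}(|\eta|^l-|\eta|^{-l})\operatorname{Re}(c_le^{il\arg\eta}).
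\]
The Dirichlet integral over the annulus is $\pi\sum l|c_l|^2(\varrho^{2l}-\varrho^{-2l})$. Therefore
\[
\oint_{O_k}|\omega_j|\le4\pi\sum_ll|c_l|\le C\gamma_k\|\nabla g_j\|_{L^2(B_k)},
\]
and lemma~\ref{compact} gives $\sum_k\oint_{O_k}|\omega_j|<\infty$.

Fix base points $P_k^0\in O_k$. For $P\in\prod_kO_k$ we define
\begin{equation}\label{abeldef}
\A_j(P)=\sum_{k\in\J}\int_{P_k^0}^{P_k}\omega_j\ \bmod1,\qquad
\nu_j=-\frac1\pi\sum_{k\in\J\cup\{0\}}\int_{O_k}(\im\zeta)\,\omega_j ,
\end{equation}
where the paths run along the boundary. The first series converges uniformly, so $\A$ is continuous. In the second, the terms with $k\ne0,j$ are at most $\gamma_k\oint_{O_k}|\omega_j|$ in modulus. We put $\A(X)=\A(P(X))$ and $\omega=(\omega_j)_{j\in\J}$.

\begin{lem}\label{abel}
Let $F$ be meromorphic on $\widehat\Omega$ and real on its boundary. Suppose that its divisor is a finite sum $\sum_i\epsilon_iP^{(i)}+(x)-(x')$, where $P^{(i)}\in\prod_kO_k$, $\epsilon_i=\pm1$, $\sum\epsilon_i=0$ and $x,x'>0$, possibly with $x=x'$. Suppose also that $Fe^{t\zeta}\to1$ uniformly on the good semicircles, for some real $t$. Then
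\[
\sum_i\epsilon_i\A(P^{(i)})+\int_{x'}^x\omega=t\nu\quad\text{in }(\R/\Z)^{\J}.
\]
\end{lem}

\begin{proof}
Along the boundary, $\arg F$ is a step function with values in $\pi\Z$. It jumps by $-\pi$ at a simple zero and by $\pi$ at a simple pole. The total jump on each oval is zero, so $\log F$ is single-valued in $\Omega$. Choose the branch that is real for large $\zeta>0$. Then $\log F+t\zeta\to0$ on the good semicircles.

Apply Cauchy's theorem to $(\log F+t\zeta)\omega_j$ on $\Omega_R$, take imaginary parts and use \eqref{small}. We obtain
\[
\frac1\pi\int_{\partial\widehat\Omega\cap\{|\zeta|<R\}}(\arg F)\,\omega_j\to t\nu_j
\]
along a sequence of radii. The component $O_0$ contributes $\int_{x'}^x\omega_j$. The oval $O_k$ contributes $\sum_i\epsilon_i\int_{P^0_k}^{P_k^{(i)}}\omega_j$ modulo $\delta_{jk}\Z$.
\end{proof}

\begin{lem}\label{inj}
The map $\A$ is injective on $\prod_kO_k$.
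\end{lem}

\begin{proof}
Let $\A(P)=\A(P')$. We construct a function with divisor $P-P'$, and then show that it is constant.

In the Joukowski coordinate of $O_k$, put $f_k=(\eta-\eta(P_k))/(\eta-\eta(P_k'))$, with $\log f_k\to0$ as $\eta\to\infty$. On $O_k$ we have $\im\log f_k=\pi1_{I_k}+\text{const}$, where $I_k$ is the arc from $P_k'$ to $P_k$, empty if they coincide. Choose smooth cutoffs $\chi_k$ that equal $1$ near $O_k$ and have disjoint compact supports away from $O_0$. For distant ovals, take translates of one cutoff, supported in $B_k$ and equal to $1$ on the concentric disc of half the radius.

Put $v=\sum\chi_k\im\log f_k$ and $\sigma=\nabla^2v$. For distant $k$, the part of $\sigma$ near $O_k$ is $O(\gamma_k)$, is supported in an annulus of fixed size, and has integral zero. Poincar\'e's inequality on these annuli and $\sum\gamma_k^2<\infty$ show that $\varphi\mapsto\int\sigma\varphi$ is bounded on $\mathcal D$. Its Riesz representative $g$ satisfies $-\nabla^2g=\sigma$ and has zero flux through each oval. Hence $v+g=\im L$ for a single-valued holomorphic function $L$ on $\Omega$. We have $\im L=0$ on $O_0$, $\im L=\pi1_{I_k}+c_k$ on $O_k$ with constants $c_k$, and $|L'|=|\nabla g|$ on large good semicircles.

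Cauchy's theorem for $(L-L(R))\omega_j$ and \eqref{small} give
\[
c_j+\pi\sum_k\int_{I_k}\omega_j=0 .
\]
Thus $c_j\in\pi\Z$ by assumption. So $F=e^L$ is meromorphic on $\widehat\Omega$, real on the boundary and positive on $O_0$, and its divisor is $P-P'$. By \eqref{small}, $F=F(R)(1+o(1))$ on $C_R$ along a sequence of good radii.

Suppose that $F$ takes two distinct values on the positive axis. For large $R$ in this sequence, one of them, say $y$, lies outside a disc about $F(R)$ that contains $F(C_R)$. Let $\Gamma_R$ be the double of $\Omega_R$ along $\partial\widehat\Omega$. Its boundary consists of $C_R$ and its mirror image, and $F$ extends to it by reflection. By the argument principle, $F-y$ has as many zeros as poles in $\Gamma_R$. Each pole is simple and is the only pole on its oval, so the real function $F$ takes the value $y$ on that oval. But $F$ also takes the value $y$ on $O_0$, which is one zero too many. Hence $F$ is constant and $P=P'$.
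\end{proof}

\subsection{Proof of theorem~\ref{main}}

By lemma~\ref{compact}, $\A$ is continuous on the compact set $\I$. We check that it linearizes the flow and is bijective; it is then a homeomorphism.

\emph{Linearity.} For $0\le t\le h$, lemma~\ref{abel} applies to $F=\Psi_0(t)$ by \eqref{psiasym}, and gives $\A(\Phi_tX)-\A(X)=t\nu$. The group property extends this to all $t$.

\emph{Injectivity.} Let $X,Y\in\I$ with $\A(X)=\A(Y)$, and let $0\le t\le h$. By lemma~\ref{zeros}, the quotient $F=\Psi_n^X(t)/\Psi_n^Y(t)$ has no zeros or poles on $O_0$. It tends to $1$ on the good semicircles. Lemma~\ref{abel} gives $\A(P^X(n,t))=\A(P^Y(n,t))$. By lemma~\ref{inj}, $P^X(n,t)=P^Y(n,t)$ and $P(X)=P(Y)$. So $F$ has no poles, and the maximum principle on $\Gamma_R$ gives $F\equiv1$. Since \eqref{lax} recovers $a$ and $u(0)$ from $\Psi$, we have $X=Y$.

\emph{Surjectivity.} We use Darboux transformations. For $x>0$, put $q_n(t)=m_n(t,x)>0$ and
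\[
\tilde\psi_n=\psi_{n+1}-q_n\psi_n,\qquad \tilde a_n=a_{n+1}-\Delta q_n,\qquad
\tilde u_n(t)=u_n(t)\frac{q_{n+r}(t+h)}{q_{n-1}(t)} .
\]
We have $q_n'=q_n(\Delta a_n-\Delta q_n)$ and $q_{n+r}(t+h)(1+cu_n/q_{n-1})=q_n+cu_{n+1}$. Substitution of these relations shows that $\tilde\psi$ solves \eqref{lax} with coefficients $(\tilde u,\tilde a)$ and the same $z$ and $w$. So the state $T_xX=(\tilde u(0),\tilde a)\in\X$ satisfies $\tilde M(\Lambda-q(0))=(\Lambda-q(0))M$. In particular, the characteristic polynomial is unchanged. The leading term in \eqref{K} gives $\tilde\mu_nq_{n-s}=q_n\mu_n$, so $\kappa$ is unchanged too. Thus $T_xX\in\I$.

At a point of an oval, $\tilde\psi\ne0$, because $\psi$ is not the Perron vector at $x$. Hence $P_j(T_xX)$ is the unique point of $O_j$ at which $m_0(0,\zeta)=m_0(0,x)$. For $X,Y\in\I$ and $x,x'>0$, the function
\[
F=\frac{m_0^X(0,\zeta)-m_0^X(0,x)}{m_0^Y(0,\zeta)-m_0^Y(0,x')}
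\]
has divisor $P(T_xX)-P(X)-P(T_{x'}Y)+P(Y)+(x)-(x')$, by \eqref{herg} and lemma~\ref{zeros}. Lemma~\ref{abel} with $t=0$ shows that
\[
\A(T_xX)=\A(X)+\beta-\int_1^x\omega ,
\]
where $\beta$ is independent of $X$ and $x$.

The translations that map the closed set $\A(\I)$ into itself form a closed subsemigroup of a compact group, and hence a subgroup. This subgroup contains $\int_1^x\omega$ for all $x>0$. If it were proper, a nontrivial character would annihilate it. There would then be integers $n_j$, finitely many nonzero and not all zero, with $\sum n_j\int_1^x\omega_j\in\Z$ for all $x$. So $\sum n_j\omega_j$ would vanish on the positive axis, and hence identically. This contradicts $\oint_{O_k}\omega_j=\delta_{jk}$. Therefore $\A(\I)$ is the whole torus.

\emph{Dimension.} Suppose that $\J$ is finite. By reflection, $m_n(t,\zeta)-\zeta$ is holomorphic for large $|\zeta|$. It is $o(|\zeta|)$ on good circles, so it is holomorphic at infinity. Its value there is its mean over a fixed circle, which is continuous in $t$. By lemma~\ref{trace}, this value equals $a_n(t)$ almost everywhere. \qed

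\medskip

Finally we return to the nonlinear form \eqref{scalar} given in~\cite{NM}. It has more solutions than \eqref{sys}, because it does not force $\prod_nu_n$ to be constant.

\begin{cor}\label{cor}
For a positive $N$-periodic solution $u\in H^1_{\rm loc}(\R)$ of \eqref{scalar}, the following are equivalent:
{\rm(i)} $u$ is bounded;
{\rm(ii)} $\prod_nu_n(h)=\prod_nu_n(0)$;
{\rm(iii)} $u$ is almost periodic.
Every positive history in $H^1(0,h)$ that satisfies {\rm(ii)} extends uniquely to such a solution.
\end{cor}

\begin{proof}
Let $G=(\prod u_n)^{1/N}$. Summing \eqref{scalar} over $n$ shows that $G(t+h)/G(t)$ is constant. So (i) implies (ii), and clearly (iii) implies (i).

Assume (ii), so that $G$ is $h$-periodic. Put $\phi(t)=\int_0^tG$ and $u_n(t)=G(t)v_n(\phi(t))$. Then $v$ solves \eqref{scalar} with the same $c$ and the delay $\phi(h)$, and $\prod v_n=1$. There is therefore a unique periodic $a$ with zero sum such that $a_n-a_{n-1}=(\log v_n)'-c\Delta v_n$. Equation \eqref{scalar} says that the two sides of the first equation of \eqref{sys} differ by a quantity independent of $n$. Both sides have zero sum, so $(v,a)$ solves \eqref{sys}.

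The function $\phi(t)-t\phi(h)/h$ is $h$-periodic. By theorem~\ref{main}, $u$ is thus a continuous function evaluated along a linear flow on $(\R/\Z)^{\J}\times\R/h\Z$, which gives (iii). For the last claim, apply the same change of variables to the history and use theorem~\ref{flow}.
\end{proof}

\section{Conclusions}

The delay LV and delay TL equations define global flows on the space of positive histories of finite energy. All these solutions approach classical solutions as the delay vanishes, at the optimal rates $\tau^{1/2}$ and $\tau$ respectively.

On a periodic lattice, the whole phase space is a union of compact invariant tori that carry linear flows. The delay allows these tori to have infinite dimension although there are finitely many sites.

We have not treated inverse scattering or long-time asymptotics on the infinite lattice. Nor have we treated the delay sine-Gordon equation of~\cite{NM}, which contains advanced as well as retarded arguments and is not covered by the argument of section 2.

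\end{document}
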